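\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Kh}{K^{\mathrm{hom}}}
\newcommand{\Ph}{\Phi^{\mathrm{hom}}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}

\title{An elementary proof of homogenization for immiscible compressible two-phase flow in random porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
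This note gives a short, self-contained proof of the theorem of Amaziane, Pankratov and Piatnitski on the almost sure homogenization of a water--gas flow in a stationary ergodic porous medium.

We write the fluxes with coefficients that are continuous functions of the two conserved densities. These densities converge strongly by Rellich's theorem, applied at each fixed time, and an oscillating test function then identifies the limit fluxes. Two-scale convergence is not used, and the a priori estimate is proved for every weak solution.
\end{abstract}

\noindent{\bf AMS Subject Classification:} 35B27; 35K65; 76M50; 76S05; 76T10.

\noindent{\bf Keywords:} homogenization; random porous media; compressible two-phase flow; oscillating test functions.

\section{Introduction}

Water and gas move together through rock in many situations of practical interest, such as the migration of hydrogen around an underground repository of radioactive waste. The porosity and permeability of the rock vary on scales that no computation can resolve, so one looks for an effective model with constant coefficients. For a natural medium the appropriate hypothesis on these coefficients is statistical homogeneity.

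The analysis of two-phase flow rests on the notion of global pressure, see \cite{AKM,CJ}. For compressible phases, weak solutions were studied in \cite{GS,AAPP}, and periodic homogenization was carried out in \cite{AAPP,APP17}. Incompressible two-phase flow in a random medium was homogenized in \cite{BKM}. The theorem for a compressible gas in a random medium is due to Amaziane, Pankratov and Piatnitski \cite{APP}.

The proof in \cite{APP} draws on several earlier results. The a priori estimates come from \cite{AAPP,APP17}. Strong compactness and the identification of the limit gas mass come from two lemmas of \cite{AAPP}. The limit is taken with the stochastic two-scale convergence of \cite{ZP}, and the region where the limit flow contains no gas needs a separate argument, because the gas density need not converge there.

Here we prove the same theorem without any of these results. Let $m=(S,\Theta)$ be the pair formed by the water saturation and the gas mass per unit pore volume. The argument has three parts.
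\begin{itemize}
\item The gas density is not a continuous function of $m$, but every coefficient in the two fluxes is. So the gas-free region needs no special treatment, and both phases are handled at once.
\item The equations give weak convergence of $\Phi^\ve m^\ve(t)$ at almost every time, where $\Phi^\ve$ is the porosity. This fixes the only possible strong limit of $m^\ve(t)$, and Rellich's theorem yields strong convergence. No estimate of translations and no modulus of continuity is needed.
\item The product of a test function and a corrector of the linear theory is inserted in the equations. This identifies the limit fluxes.
\end{itemize}
From the theory of random media we use only the ergodic theorem and the basic properties of potential and solenoidal fields. The homogenization argument is contained in Section~\ref{s:hom}. Its one input, the energy estimate, comes from a one-line formal computation whose multipliers are not admissible test functions. We justify that computation for every weak solution, so that no condition has to be added to the theorem.

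The tools are classical. The oscillating test function and the div--curl argument are those of Murat and Tartar \cite{MT}, and the monotonicity argument is Minty's \cite{Mi}. The compactness proof is in the spirit of the nonlinear Aubin--Lions lemmas of \cite{RS,Mo,ACM}. The energy multipliers are the usual ones for this model \cite{GS,AAPP}. To justify them we combine the convexity argument of Alt and Luckhaus \cite{AL} and the time regularization of Landes \cite{La} with a saddle function built for the purpose.

Section~\ref{s:setup} describes the model and the assumptions. Section~\ref{s:est} defines weak solutions and proves the a priori estimate. The homogenization theorem is stated and proved in Section~\ref{s:hom}.

\section{Problem setup}\label{s:setup}

Let $\Q\subset\mathbb R^d$ be a bounded connected Lipschitz domain, and let $\Q_T=\Q\times(0,T)$. The boundary of $\Q$ is split into a part $\Gamma_{\rm inj}$ of positive surface measure and an impervious part $\Gamma_{\rm imp}$. We put $V=\{u\in H^1(\Q): u=0\text{ on }\Gamma_{\rm inj}\}$, with norm $\|\nabla u\|_{L^2(\Q)}$.

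Let $(\Omega,\mathcal F,\mathbf P)$ be a standard probability space with a jointly measurable, measure preserving, ergodic group $\mathcal T_x$, $x\in\mathbb R^d$. Expectation is denoted by $\E$. The porosity and the permeability are
\[
\Phi^\ve(x)=\boldsymbol\Phi(\mathcal T_{x/\ve}\omega),\qquad K^\ve(x)=\bK(\mathcal T_{x/\ve}\omega).
\]

The unknowns are the water saturation $S$ and the pressures $p_w,p_g$ of water and gas. Water has density $1$ and gas has density $\varrho(p_g)$. With any triple $(S,p_w,p_g)$ we associate the conserved densities
\[
m=(m_w,m_g)=(S,\Theta),\qquad \Theta=(1-S)\varrho(p_g),
\]
and the fields
\begin{equation}\label{F}
F_w=\lambda_w(S)(\nabla p_w-\vec g),\qquad
F_g=\varrho(p_g)\lambda_g(S)\big(\nabla p_g-\varrho(p_g)\vec g\big).
\end{equation}
Here $\lambda_w,\lambda_g$ are the mobilities and $\vec g$ is the constant gravity vector. Throughout, the index $i$ runs over $\{w,g\}$. The microscopic problem is
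\begin{equation}\label{micro}
\left\{
\begin{array}{ll}
\Phi^\ve\partial_t m_i^\ve-\dv(K^\ve F_i^\ve)=0,\quad p_g^\ve-p_w^\ve=P_c(S^\ve) &\text{in }\Q_T,\\[1mm]
p_i^\ve=0 &\text{on }\Gamma_{\rm inj}\times(0,T),\\[1mm]
K^\ve F_i^\ve\cdot\vec\nu=0 &\text{on }\Gamma_{\rm imp}\times(0,T),\\[1mm]
p_i^\ve(\cdot,0)=p_i^0 &\text{in }\Q.
\end{array}\right.
\end{equation}
As in \cite{APP}, the initial condition is imposed through $m^0=\big(S^0,(1-S^0)\varrho(p_g^0)\big)$, where $P_c(S^0)=p_g^0-p_w^0$.

\subsection{Assumptions on the data}

\begin{itemize}
\item[\bf(A.1)] $0<\phi_-\le\boldsymbol\Phi\le\phi^+<1$ almost surely.
\item[\bf(A.2)] $\bK\in L^\infty(\Omega)^{d\times d}$, and almost surely $\bK\eta\cdot\eta\ge K_-|\eta|^2$ for all $\eta\in\mathbb R^d$, with $K_->0$. Symmetry is not assumed.
\item[\bf(A.3)] $\varrho\in C^1(\mathbb R)$ is nondecreasing, equals $\varrho_{\min}>0$ for $p\le p_{\min}$, and equals $\varrho_{\max}$ for $p\ge p_{\max}$.
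\item[\bf(A.4)] $P_c\in C^1([0,1])$, $P_c'<0$ on $[0,1]$, and $P_c(1)=0$.
\item[\bf(A.5)] $\lambda_w,\lambda_g:[0,1]\to[0,1]$ are continuous, $\lambda_w(0)=\lambda_g(1)=0$, and $\lambda:=\lambda_w+\lambda_g\ge L_0>0$.
\item[\bf(A.6)] $\lambda_w\lambda_g>0$ on $(0,1)$.
\item[\bf(A.7)] $p_w^0,p_g^0\in L^2(\Q)$ and $0\le S^0\le1$.
\end{itemize}
All of these follow from the hypotheses of \cite{APP}. That paper also assumes that $d\le3$, that $\alpha=\lambda_w\lambda_g|P_c'|/\lambda$ is of class $C^1$, and that $\beta(s)=\int_1^s\alpha$ has a H\"older continuous inverse. Our proof does not use these three conditions.

\subsection{Global pressure and the form of the fluxes}

Set
\[
\kappa=\sqrt{\frac{\lambda_w\lambda_g}{\lambda}},\qquad
\bb(s)=\int_1^s\kappa\,|P_c'|,\qquad
G_g(s)=\int_1^s\frac{\lambda_w}{\lambda}P_c',\qquad G_w=G_g-P_c .
\]
The function $\bb$ is strictly increasing. All our primitives vanish at $s=1$, so they differ from those of \cite{APP} by constants. The global pressure $\PP$ is defined by $p_i=\PP+G_i(S)$. Differentiation gives
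\begin{gather}
\lambda_w\nabla p_w=\lambda_w\nabla\PP+\kappa\nabla\bb(S),\qquad
\lambda_g\nabla p_g=\lambda_g\nabla\PP-\kappa\nabla\bb(S),\label{gp1}\\
\lambda_w|\nabla p_w|^2+\lambda_g|\nabla p_g|^2=\lambda|\nabla\PP|^2+|\nabla\bb(S)|^2.\label{gp2}
\end{gather}

The pair $m$ takes its values in the closed triangle
\[
\Delta=\{(s,\theta):\ 0\le s\le1,\ \ \varrho_{\min}(1-s)\le\theta\le\varrho_{\max}(1-s)\}.
\]
The density $\varrho(p_g)=\Theta/(1-S)$ is a bounded function of $m$, continuous except at the vertex $(1,0)$. In $F_g$ it is always multiplied by $\lambda_g(S)$ or $\kappa(S)$, and both vanish at that vertex. Hence \eqref{F} and \eqref{gp1} take the form
\begin{equation}\label{form}
F_i=\sum_{k=1}^3a_{ik}(m)\nabla u_k,\qquad
(u_1,u_2,u_3)=\big(\PP,\ \bb(S),\ \vec g\cdot x\big),\qquad a_{ik}\in C(\Delta).
\end{equation}
Since $\kappa\le\sqrt{\lambda_i}$, we also have
\begin{equation}\label{Fbound}
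|F_i|\le C\sqrt{\lambda_i(S)}\,N,\qquad N:=1+|\nabla\PP|+|\nabla\bb(S)|.
\end{equation}

\section{Weak solutions and their estimates}\label{s:est}

In this section we omit the index $\ve$ and fix $\omega$ such that the bounds in (A.1) and (A.2) hold for $\Phi$ and $K$ almost everywhere. Constants $C$ do not depend on $\ve$, on $\omega$ or on the solution.

\begin{definition}\label{d:sol}
A triple $(S,p_w,p_g)$ with $0\le S\le1$ and $p_g-p_w=P_c(S)$ is a solution of \eqref{micro} if $\PP$ and $\bb(S)$ belong to $L^2(0,T;V)$ and, with $F_i$ given by \eqref{form},
\begin{equation}\label{weak}
\int_{\Q_T}\big(KF_i\cdot\nabla\varphi-\Phi m_i\,\partial_t\varphi\big)\,dx\,dt=\int_\Q\Phi m_i^0\,\varphi(\cdot,0)\,dx
\end{equation}
for $i=w,g$ and all $\varphi\in C^1([0,T];V)$ with $\varphi(\cdot,T)=0$.
\end{definition}

Since $V$ is separable, \eqref{weak} implies that for all $t$ outside one null set
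\begin{equation}\label{slice}
\int_\Q\Phi m_i(t)\psi\,dx=\int_\Q\Phi m_i^0\psi\,dx-\int_0^t\!\!\int_\Q KF_i\cdot\nabla\psi\,dx\,dt'\qquad\text{for all }\psi\in V.
\end{equation}

The saturation need not have a weak gradient, and we use the customary convention. Each truncation $S_\delta=\min\{\max\{S,\delta\},1-\delta\}$ is a Lipschitz function of $\bb(S)$, so it lies in $L^2(0,T;H^1(\Q))$. We put $\nabla S=\nabla S_\delta$ on $\{\delta<S<1-\delta\}$ and $\nabla S=0$ where $S\in\{0,1\}$. Gradients of functions of $S$ and $\PP$ are then defined by the chain rule. They agree with the weak gradients whenever those exist, because weak gradients are local. For $f\in C^1([0,1])$ with $f(1)=0$, letting $\delta\to0$ in $f(S_\delta)-f(1-\delta)$ shows that
\begin{equation}\label{chain}
f'(S)\nabla S\in L^2(\Q_T)\quad\Longrightarrow\quad f(S)\in L^2(0,T;V).
\end{equation}

\begin{remark}
Definition~\ref{d:sol} is equivalent to \cite[Definition 3.1]{APP}. There the condition on $\bb(S)$ is replaced by $\beta(S)\in L^2(0,T;V)$ and $\sqrt{\lambda_i}\,\nabla p_i\in L^2(\Q_T)$. The truncations $S_\delta$ are Lipschitz functions of $\beta(S)$ too, so the two conditions agree by \eqref{gp2}, \eqref{chain} and $0\le\beta'\le\bb'$. The requirements made there on time derivatives and initial values follow from \eqref{slice}. Under the hypotheses of \cite{APP} solutions exist, see \cite[Theorem 3.2]{APP}; this fact plays no role in our proofs.
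\end{remark}

\begin{theorem}\label{t:est}
Every solution of \eqref{micro} satisfies
\[
\|\PP\|_{L^2(0,T;V)}+\|\bb(S)\|_{L^2(0,T;V)}+\|F_w\|_{L^2(\Q_T)}+\|F_g\|_{L^2(\Q_T)}\le C.
\]
\end{theorem}

Let $R(p)=\int_0^p dr/\varrho(r)$, and define the free energy
\[
\mathcal E=\Theta R(p_g)-(1-S)p_g+\int_S^1P_c,\qquad\text{so that}\qquad d\mathcal E=p_w\,dS+R(p_g)\,d\Theta .
\]
The derivative $\varrho'R$ of the function $\varrho(p)R(p)-p$ has compact support. Hence $|\mathcal E|\le C$. Multiplying the two equations by $p_w$ and $R(p_g)$ therefore gives, formally, the following bound.

\begin{lemma}\label{l:energy}
Every solution satisfies
$\displaystyle\int_{\Q_T}\big(KF_w\cdot\nabla p_w+KF_g\cdot\nabla R(p_g)\big)\,dx\,dt\le C$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:est}]
By \eqref{F} and Young's inequality, the integrand in Lemma~\ref{l:energy} is at least $\frac12K_-\sum_i\lambda_i|\nabla p_i|^2-C$. Now use \eqref{gp2} and \eqref{Fbound}.
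\end{proof}

It remains to justify the formal computation. We write $\mathcal E$ as the maximum, over an auxiliary pressure $z$, of a function in which $S$ and $\Theta$ are separated. Then we regularize only $z$ in time.

\begin{proof}[Proof of Lemma~\ref{l:energy}]
\emph{Step 1: a saddle function.}
Using a cut-off of $P_c'$, write $P_c=\pi_w+\pi_g$ with nonincreasing $C^1$ functions such that $\pi_w=0$ on $[1-2\delta_0,1]$ for some $\delta_0\in(0,\varrho_{\min}/4)$, and $\pi_g$ is constant on $[0,\,1-\varrho_{\min}/(4\varrho_{\max})]$. Extend $\pi_g$ by this constant to $s<0$. Put
\[
p_*=p_w+\pi_w(S)=p_g-\pi_g(S)=\PP+(G_w+\pi_w)(S).
\]
The derivative of $G_w+\pi_w$ equals $\lambda_g|P_c'|/\lambda$ near $1$ and $\lambda_wP_c'/\lambda$ near $0$, so its modulus is at most $C\bb'$. By \eqref{chain}, $p_*\in L^2(0,T;V)$.

For $\theta\in[0,\varrho_{\max}]$ and $z\in\mathbb R$, define $\sigma=\sigma(\theta,z)\le1$ and $p=p(\theta,z)$ by
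\[
(1-\sigma)\varrho(p)=\theta,\qquad p=z+\pi_g(\sigma).
\]
The derivative of $(1-\sigma)\varrho(z+\pi_g(\sigma))$ in $\sigma$ is at most $-\varrho_{\min}$. So $\sigma$ is well defined, bounded, and $C^1$ with bounded derivatives. It is decreasing in $\theta$ and nondecreasing in $z$. For $s\in[0,1]$ set
\[
L(s,\theta,z)=\theta R(p)-(1-\sigma)p+(s-\sigma)z+\int_s^1\pi_w+\int_\sigma^1\pi_g .
\]
In the differential of $L$ the terms with $dp$ and $d\sigma$ cancel, which leaves
\begin{equation}\label{dL}
\partial_sL=\ell_w(s,z):=z-\pi_w(s),\qquad
\partial_\theta L=\ell_g(\theta,z):=R(p),\qquad
\partial_zL=s-\sigma .
\end{equation}
Each $\ell_i$ is $C^1$ with bounded derivatives and is nondecreasing in its first argument, and $L$ is concave in $z$. Since $\sigma(\Theta,p_*)=S$, the function $L(m,\cdot)$ attains its maximum at $p_*$. Thus
\begin{equation}\label{saddle}
\ell_w(S,p_*)=p_w,\qquad \ell_g(\Theta,p_*)=R(p_g),\qquad
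-C(1+|z|)\le L(m,z)\le L(m,p_*)=\mathcal E\le C .
\end{equation}

\emph{Step 2: admissible multipliers.}
Fix $z\in H^1(0,T;V)$. For $0\le\delta\le\delta_0$ put
\[
\ell_i^\delta(y,z)=\ell_i\big((y-\delta)^+,z\big),\qquad v_i^\delta=\ell_i^\delta(m_i,z),\qquad
L^\delta(s,\theta,z)=\int_1^s\ell^\delta_w(y,z)\,dy+\int_0^\theta\ell^\delta_g(y,z)\,dy .
\]
Then $L^\delta$ is convex in $(s,\theta)$, and $L^0=L$ because $L(1,0,z)=0$. The choice of $\pi_w$ and $\pi_g$ gives
\begin{equation}\label{supp}
\partial_y\ell_w^\delta(S,z)=0\ \text{ if }S>1-\delta_0,\qquad
\partial_y\ell_g^\delta(\Theta,z)=0\ \text{ if }S<\tfrac12 .
\end{equation}
Indeed, in the second case $\Theta-\delta>\varrho_{\min}/4$, and $\pi_g'(\sigma(\theta,z))=0$ for $\theta\ge\varrho_{\min}/4$.

Now $\lambda_g$ is bounded away from zero on $[0,1-\delta_0]$, and so is $\lambda_w$ on $[\frac12,1]$. Hence $\sqrt{\lambda_i}\,|\nabla S|\le C|\nabla\bb(S)|$ wherever $\partial_y\ell_i^\delta(m_i,z)\ne0$. Also $|\nabla m_i|\le C(|\nabla S|+|\nabla\PP|)$. Together with \eqref{Fbound} this yields
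\begin{equation}\label{dom}
\nabla v_i^\delta=\partial_z\ell_i^\delta\,\nabla z+\partial_y\ell_i^\delta\,\nabla m_i,\qquad
|\partial_z\ell_i^\delta|\le C,\qquad
|F_i|\,|\partial_y\ell_i^\delta\,\nabla m_i|\le CN^2\in L^1(\Q_T),
\end{equation}
uniformly in $\delta$ and $z$.

For $\delta>0$, the multiplier $v_i^\delta$ is a Lipschitz function of $(S,\PP,z)$ that vanishes at $(1,0,0)$. By \eqref{supp} and the truncation, it does not depend on $S$ near $0$ or near $1$. So $S$ may be replaced in it by a truncation of $S$, and therefore $v_i^\delta\in L^2(0,T;V)$.

\emph{Step 3: the chain rule.}
Let $\delta>0$ and $\Lambda^\delta(t)=\int_\Q\Phi L^\delta(m(t),z(t))\,dx$. By convexity,
\[
L^\delta(m(t),z(t))-L^\delta(m(t-\tau),z(t))\le\sum_i\big(m_i(t)-m_i(t-\tau)\big)v_i^\delta(t).
\]
Using \eqref{slice} with $\psi=v_i^\delta(t)$, we get for almost every $t\in(\tau,T)$
\begin{multline*}
\frac{\Lambda^\delta(t)-\Lambda^\delta(t-\tau)}{\tau}
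+\sum_i\int_\Q\Big(\frac1\tau\int_{t-\tau}^tKF_i\,dt'\Big)\cdot\nabla v_i^\delta(t)\,dx\\
\le\int_\Q\Phi\,\frac{L^\delta(m(t-\tau),z(t))-L^\delta(m(t-\tau),z(t-\tau))}{\tau}\,dx .
\end{multline*}
Since $\partial_zL^\delta$ is bounded and continuous and $\partial_tz\in L^2(\Q_T)$, letting $\tau\to0$ gives
\begin{equation}\label{ineq}
\frac{d\Lambda^\delta}{dt}+\sum_i\int_\Q KF_i\cdot\nabla v_i^\delta\,dx\le\int_\Q\Phi\,\partial_zL^\delta(m,z)\,\partial_tz\,dx
\qquad\text{in }\mathcal D'(0,T).
\end{equation}
As $\delta\to0$, we have $L^\delta\to L$ uniformly and $\partial_zL^\delta\to\partial_zL$ boundedly and pointwise. Also $\nabla v_i^\delta\to\nabla v_i^0$ almost everywhere, because $\nabla m_i=0$ where $m_i=0$. By \eqref{dom} and dominated convergence, \eqref{ineq} holds for $\delta=0$ as well.

\emph{Step 4: the choice of $z$.}
For $h>0$ take $z=z_h$, where
\[
z_h(t)=\frac1h\int_t^Te^{(t-t')/h}p_*(t')\,dt',\qquad\text{so that}\qquad h\,\partial_tz_h=z_h-p_*,\quad z_h(T)=0 .
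\]
By \eqref{dL} and the monotonicity of $\sigma$,
\[
h\,\partial_zL(m,z_h)\,\partial_tz_h=\big(\sigma(\Theta,p_*)-\sigma(\Theta,z_h)\big)(z_h-p_*)\le0 .
\]
So the right-hand side of \eqref{ineq} with $\delta=0$ is nonpositive. By \eqref{saddle}, $-C-C\|z_h(t)\|_{L^1(\Q)}\le\Lambda^0(t)\le C$, and $\|z_h(t)\|_{L^1(\Q)}\to0$ as $t\to T$. Integrating \eqref{ineq} therefore gives
\[
\sum_i\int_{\Q_T}KF_i\cdot\nabla\big[\ell_i(m_i,z_h)\big]\,dx\,dt\le C,
\]
with $C$ independent of $h$. As $h\to0$, $z_h\to p_*$ in $L^2(0,T;V)$, and almost everywhere along a sequence. By \eqref{dom} we may pass to the limit, and \eqref{saddle} turns the result into the stated inequality.
\end{proof}

\section{Homogenization result}\label{s:hom}

We first recall the facts about stationary fields that we need and prove strong compactness. Then we state the theorem and identify the limit fluxes.

\subsection{Stationary fields. Compactness of solutions}

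Let $L^2_{\rm pot}(\Omega)$ be the closure in $L^2(\Omega)^d$ of the set of stationary gradients, and let $L^2_{\rm sol}(\Omega)$ be its orthogonal complement. We use two standard facts, see \cite[Sections 7.1 and 7.2]{JKO}.
\begin{itemize}
\item[\bf(E)] (Birkhoff's theorem.) If $f\in L^q(\Omega)$ and $1\le q<\infty$, then almost surely $f(\mathcal T_{x/\ve}\omega)\wto\E f$ weakly in $L^q(\Q)$ as $\ve\to0$.
\item[\bf(W)] A field in $L^2_{\rm pot}(\Omega)$ has mean zero, and almost all its realizations are gradients of functions in $H^1_{\rm loc}(\mathbb R^d)$. Almost all realizations of a field in $L^2_{\rm sol}(\Omega)$ are divergence free.
\end{itemize}
These will be applied to finitely many fields, all determined by $\boldsymbol\Phi$ and $\bK$. We call $\omega$ \emph{typical} if the conclusions hold for these fields and the bounds in (A.1) and (A.2) hold at $\mathcal T_x\omega$ for almost every $x$. Almost every $\omega$ is typical. From now on $\omega$ is typical, $\ve$ runs over a sequence tending to zero, and subsequences are not relabelled. We put $\Ph=\E\boldsymbol\Phi$.

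\begin{theorem}\label{t:comp}
Let $(S^\ve,p_w^\ve,p_g^\ve)$ be solutions of \eqref{micro}. There is a triple $(\widehat S,P_w,P_g)$ with $0\le\widehat S\le1$ and $P_g-P_w=P_c(\widehat S)$ such that, along a subsequence,
\begin{gather*}
m^\ve\to\widehat m\quad\text{a.e.\ and in }L^q(\Q_T)\text{ for all }q<\infty,\\
\PP^\ve\wto\widehat\PP,\quad\bb(S^\ve)\wto\bb(\widehat S)\quad\text{in }L^2(0,T;V),\qquad
p_i^\ve\wto P_i,\quad F_i^\ve\wto\widehat F_i\quad\text{in }L^2(\Q_T).
\end{gather*}
Here $\widehat m$, $\widehat\PP$ and $\widehat F_i$ are the quantities associated with $(\widehat S,P_w,P_g)$ in Section~\ref{s:setup}.
\end{theorem}

\begin{proof}
For $\psi\in V$, by \eqref{slice} and Theorem~\ref{t:est}, the functions $t\mapsto\int_\Q\Phi^\ve m^\ve(t)\psi\,dx$ are uniformly bounded and, outside one null set, uniformly H\"older continuous. Apply the Arzel\`a--Ascoli theorem for $\psi$ in a countable subset of $V$ that is dense in $L^2(\Q)$. Since $\Phi^\ve m^\ve$ is bounded, we obtain a subsequence and a bounded function $\widehat m=(\widehat S,\widehat\Theta)$ such that
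\begin{equation}\label{wk}
\Phi^\ve m^\ve(t)\wto\Ph\,\widehat m(t)\quad\text{in }L^2(\Q)\quad\text{for a.e. }t .
\end{equation}
Put
\[
d_\ve(t)=\|m^\ve(t)-\widehat m(t)\|_{L^2(\Q)}\le C,\qquad
n_\ve(t)=1+\|\PP^\ve(t)\|_V+\|\bb(S^\ve(t))\|_V .
\]
We claim that $d_\ve(t)/n_\ve(t)\to0$ for almost every $t$. Fix $t$ as in \eqref{wk}, and suppose that $d_\ve(t)\ge c\,n_\ve(t)$ along a subsequence, with $c>0$. Then $n_\ve(t)$ is bounded. By Rellich's theorem, $\PP^\ve(t)$ and $\bb(S^\ve(t))$ converge almost everywhere along a further subsequence. The pair $m^\ve$ is a bounded continuous function of these two quantities, so $m^\ve(t)$ converges in $L^2(\Q)$ to some $m^*$. By (E), $\Phi^\ve m^\ve(t)\wto\Ph m^*$, and so $m^*=\widehat m(t)$. This contradicts $d_\ve(t)\ge c$ and proves the claim.

By Theorem~\ref{t:est} and dominated convergence,
\[
\int_0^Td_\ve\,dt\le\|n_\ve\|_{L^2(0,T)}\,\|d_\ve/n_\ve\|_{L^2(0,T)}\to0 .
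\]
Thus $m^\ve\to\widehat m$ in every $L^q(\Q_T)$, $q<\infty$, and almost everywhere along a subsequence. By Theorem~\ref{t:est} we may also assume that $\PP^\ve\wto\widehat\PP$ and $\bb(S^\ve)\wto\bb(\widehat S)$ in $L^2(0,T;V)$. Then $p_i^\ve\wto P_i:=\widehat\PP+G_i(\widehat S)$ in $L^2(\Q_T)$.

Since $\varrho$ is nondecreasing, for every $v\in L^2(\Q_T)$ we have
\[
0\le\int_{\Q_T}\big(\Theta^\ve-(1-S^\ve)\varrho(v)\big)(p_g^\ve-v)\,dx\,dt
\ \longrightarrow\ \int_{\Q_T}\big(\widehat\Theta-(1-\widehat S)\varrho(v)\big)(P_g-v)\,dx\,dt .
\]
Take $v=P_g-\tau\varphi$ with $\varphi\in L^2(\Q_T)$ arbitrary, divide by $\tau$, and let $\tau\downarrow0$. This gives $\widehat\Theta=(1-\widehat S)\varrho(P_g)$. Finally, $a_{ik}(m^\ve)\to a_{ik}(\widehat m)$ boundedly and almost everywhere, so \eqref{form} gives $F_i^\ve\wto\widehat F_i$.
\end{proof}

\subsection{The effective problem and the main theorem}

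By the Lax--Milgram lemma, for $j=1,\dots,d$ there is a unique $\bxi_j\in L^2_{\rm pot}(\Omega)$ such that $\bK(e_j+\bxi_j)\in L^2_{\rm sol}(\Omega)$. The effective permeability is defined by
\[
\Kh e_j=\E\big[\bK(e_j+\bxi_j)\big].
\]
The effective problem is
\begin{equation}\label{macro}
\left\{
\begin{array}{l}
\Ph\,\partial_t\widehat S-\dv\big\{\Kh\lambda_w(\widehat S)(\nabla P_w-\vec g)\big\}=0,\\[1.5mm]
\Ph\,\partial_t\widehat\Theta-\dv\big\{\Kh\varrho(P_g)\lambda_g(\widehat S)\big(\nabla P_g-\varrho(P_g)\vec g\big)\big\}=0,\\[1.5mm]
P_g-P_w=P_c(\widehat S),\qquad\widehat\Theta=(1-\widehat S)\varrho(P_g),\qquad0\le\widehat S\le1
\end{array}\right.
\qquad\text{in }\Q_T,
\end{equation}
with the boundary and initial conditions of \eqref{micro}, where $K^\ve$ is replaced by $\Kh$. Its solutions are understood as in Definition~\ref{d:sol}, with $(\Phi,K)=(\Ph,\Kh)$.

\begin{theorem}[Amaziane, Pankratov, Piatnitski \cite{APP}]\label{t:main}
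Assume {\rm(A.1)--(A.7)}. For almost every $\omega$, any solutions $(S^\ve,p_w^\ve,p_g^\ve)$ of \eqref{micro} with $\ve\to0$ converge, along a subsequence, to a solution $(\widehat S,P_w,P_g)$ of \eqref{macro}:
\[
S^\ve\to\widehat S\ \text{ in }L^q(\Q_T)\text{ for all }q\in[1,\infty),\qquad
p_w^\ve\wto P_w,\quad p_g^\ve\wto P_g\ \text{ weakly in }L^2(\Q_T).
\]
\end{theorem}

\subsection{Proof of the main theorem}

Take the subsequence of Theorem~\ref{t:comp}. It suffices to show that
\begin{equation}\label{goal}
K^\ve F_i^\ve\wto\Kh\widehat F_i\quad\text{in }L^2(\Q_T).
\end{equation}
Indeed, $\Phi^\ve m^\ve\wto\Ph\widehat m$ and $\Phi^\ve m^0\wto\Ph m^0$ by (E). So \eqref{goal} lets us pass to the limit in \eqref{weak} for each fixed test function, and this accounts for the initial and no-flux conditions too. The other requirements of Definition~\ref{d:sol} are contained in Theorem~\ref{t:comp}.

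Fix $j$. Let $\bxi^*\in L^2_{\rm pot}(\Omega)$ be the corrector of the transposed matrix, so that $\bK^\top(e_j+\bxi^*)\in L^2_{\rm sol}(\Omega)$. By orthogonality, for every $k$,
\[
\E\big[e_k\cdot\bK^\top(e_j+\bxi^*)\big]=\E\big[\bK(e_k+\bxi_k)\cdot(e_j+\bxi^*)\big]=\Kh e_k\cdot e_j .
\]
Hence the solenoidal field $\boldsymbol r=\bK^\top(e_j+\bxi^*)-(\Kh)^\top e_j$ has mean zero. Put $r^\ve(x)=\boldsymbol r(\mathcal T_{x/\ve}\omega)$, and let $w^\ve\in H^1(\Q)$ be the function of mean zero with $\nabla w^\ve=\bxi^*(\mathcal T_{x/\ve}\omega)$. By (E), (W) and Rellich's theorem,
\begin{equation}\label{corr}
w^\ve\to0\ \text{ and }\ r^\ve\wto0\ \text{ in }L^2(\Q),\qquad\dv r^\ve=0,\qquad|r^\ve|^2\wto\E|\boldsymbol r|^2\ \text{ in }L^1(\Q).
\end{equation}

\begin{lemma}\label{l:dc}
Let $u^\ve$ be bounded in $L^2(0,T;H^1(\Q))$. Let $a^\ve$ be bounded in $L^\infty(\Q_T)$ and converge almost everywhere to $a$. Then $\int_{\Q_T}a^\ve\,r^\ve\cdot\nabla u^\ve\,dx\,dt\to0$.
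\end{lemma}

\begin{proof}
Let $\zeta\in C([0,T])$ and $\psi\in C_c^\infty(\Q)$. The functions $\bar u^\ve=\int_0^T\zeta u^\ve\,dt$ are bounded in $H^1(\Q)$, hence precompact in $L^2(\Q)$. By \eqref{corr},
\[
\int_{\Q_T}\zeta\psi\,r^\ve\cdot\nabla u^\ve\,dx\,dt=-\int_\Q\bar u^\ve\,r^\ve\cdot\nabla\psi\,dx\to0 .
\]
So for every finite sum $b$ of such products $\zeta\psi$,
\[
\limsup_{\ve\to0}\Big|\int_{\Q_T}a^\ve\,r^\ve\cdot\nabla u^\ve\,dx\,dt\Big|
\le C\lim_{\ve\to0}\|(a^\ve-b)r^\ve\|_{L^2(\Q_T)}
=C\big(\E|\boldsymbol r|^2\big)^{1/2}\|a-b\|_{L^2(\Q_T)} .
\]
The equality follows from Egorov's theorem, because $|r^\ve|^2$ converges weakly in $L^1$ and is therefore uniformly integrable. The sums $b$ are dense in $L^2(\Q_T)$, and the lemma follows.
\end{proof}

Now let $\varphi\in C_c^\infty(\Q_T)$. By the definition of $r^\ve$,
\begin{equation}\label{split}
\int_{\Q_T}\varphi\,(K^\ve-\Kh)F_i^\ve\cdot e_j\,dx\,dt
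=\int_{\Q_T}\varphi\,F_i^\ve\cdot r^\ve\,dx\,dt-\int_{\Q_T}\varphi\,K^\ve F_i^\ve\cdot\nabla w^\ve\,dx\,dt .
\end{equation}
The first integral on the right tends to zero by \eqref{form} and Lemma~\ref{l:dc}, applied with $a^\ve=\varphi\,a_{ik}(m^\ve)$ and $u^\ve=u_k^\ve$. For the second, take $\varphi w^\ve$ as the test function in \eqref{weak}:
\[
\int_{\Q_T}\varphi\,K^\ve F_i^\ve\cdot\nabla w^\ve\,dx\,dt
=\int_{\Q_T}w^\ve\big(\Phi^\ve m_i^\ve\,\partial_t\varphi-K^\ve F_i^\ve\cdot\nabla\varphi\big)\,dx\,dt\to0,
\]
since $w^\ve\to0$ in $L^2(\Q)$. Thus the left-hand side of \eqref{split} tends to zero for all $\varphi$ and $j$. As $K^\ve F_i^\ve$ is bounded in $L^2(\Q_T)$ and $F_i^\ve\wto\widehat F_i$, this proves \eqref{goal} and Theorem~\ref{t:main}.\qed

\begin{thebibliography}{99}\small

\bibitem{AL} H.\,W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983), 311--341.

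\bibitem{AAPP} B. Amaziane, S. Antontsev, L. Pankratov, A. Piatnitski, Homogenization of immiscible compressible two-phase flow in porous media: application to gas migration in a nuclear waste repository, \emph{Multiscale Model. Simul.} 8 (2010), 2023--2047.

\bibitem{APP17} B. Amaziane, L. Pankratov, A. Piatnitski, An improved homogenization result for immiscible compressible two-phase flow in porous media, \emph{Netw. Heterog. Media} 12 (2017), 147--171.

\bibitem{APP} B. Amaziane, L. Pankratov, A. Piatnitski, Homogenization of immiscible compressible two-phase flow in random porous media, arXiv:2010.05028 (2020).

\bibitem{ACM} B. Andreianov, C. Canc\`es, A. Moussa, A nonlinear time compactness result and applications to discretization of degenerate parabolic-elliptic PDEs, \emph{J. Funct. Anal.} 273 (2017), 3633--3670.

\bibitem{AKM} S.\,N. Antontsev, A.\,V. Kazhikhov, V.\,N. Monakhov, \emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, Amsterdam, 1990.

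\bibitem{BKM} A. Bourgeat, S.\,M. Kozlov, A. Mikeli\'c, Effective equations of two-phase flow in random media, \emph{Calc. Var. Partial Differential Equations} 3 (1995), 385--406.

\bibitem{CJ} G. Chavent, J. Jaffr\'e, \emph{Mathematical Models and Finite Elements for Reservoir Simulation}, North-Holland, Amsterdam, 1986.

\bibitem{GS} C. Galusinski, M. Saad, Two compressible immiscible fluids in porous media, \emph{J. Differential Equations} 244 (2008), 1741--1783.

\bibitem{JKO} V.\,V. Jikov, S.\,M. Kozlov, O.\,A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, Berlin, 1994.

\bibitem{La} R. Landes, On the existence of weak solutions for quasilinear parabolic initial-boundary value problems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 89 (1981), 217--237.

\bibitem{Mi} G.\,J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962), 341--346.

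\bibitem{Mo} A. Moussa, Some variants of the classical Aubin--Lions lemma, \emph{J. Evol. Equ.} 16 (2016), 65--93.

\bibitem{MT} F. Murat, L. Tartar, $H$-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, Boston, 1997, 21--43.

\bibitem{RS} R. Rossi, G. Savar\'e, Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 2 (2003), 395--431.

\bibitem{ZP} V.\,V. Zhikov, A.\,L. Piatnitski, Homogenization of random singular structures and random measures, \emph{Izv. Math.} 70 (2006), 19--67.

\end{thebibliography}

\end{document}
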